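\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cov}{cov}

\title{The sharp constant in Tverberg's theorem with tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(t,d,r)$ be the number of points in $\rr^d$ needed to guarantee a partition into $r$ parts whose convex hulls still meet after any $t$ points are deleted. We prove that
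\[
N(t,d,r)=rt+(\sqrt2+o(1))\,r\sqrt{td\ln r}
\]
whenever $r\to\infty$, $t/(d\ln r)\to\infty$ and $rt\le d^2$. The upper bound does not need the last condition.

For each fixed $r\ge2$ we prove that $N(t,d,r)=rt+(c_r+o(1))r\sqrt{td}$ when $t/d\to\infty$ and $t=o(d^2)$, and we give a variational formula for $c_r$. In both cases a uniformly random partition attains the optimal constant.
\end{abstract}

MSC2020 Classification: 52A35, 05D40

Keywords: Tverberg's theorem, tolerance, probabilistic method, metric entropy

\section{Introduction}

Tverberg's theorem says how many points force a partition with intersecting convex hulls (see \cite{BS18} for a survey). If the intersection has to survive the deletion of some points, one can try a random partition. The aim of this paper is to find exactly how well this works, and to show that in high dimensions no other method does asymptotically better.

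\begin{theorem}[Tverberg 1966 \cite{Tve66}]
Any $(d+1)(r-1)+1$ points in $\rr^d$ can be split into $r$ parts whose convex hulls have a common point.
\end{theorem}

A partition $A_1,\dots,A_r$ has \textit{tolerance} $t$ if $\bigcap_j\conv(A_j\setminus T)\ne\emptyset$ for every set $T$ of at most $t$ points.

\begin{problem}[Tverberg with tolerance]
Determine the least $N=N(t,d,r)$ such that every set of $N$ points in $\rr^d$ has a partition into $r$ parts with tolerance $t$.
\end{problem}

The problem goes back to Larman \cite{Lar72}, who proved $N(1,d,2)\le2d+3$. Sober\'on and Strausz \cite{SS12} extended this to $N(t,d,r)\le(t+1)(d+1)(r-1)+1$, and Mulzer and Stein \cite{MS14} solved the case $d=1$. Every part needs more than $t$ points, so $N(t,d,r)>rt$. Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado \cite{GRR17} showed that $rt$ is the leading term for fixed $d$ and $r$. Sober\'on \cite{Sob18} then used random partitions to prove
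\begin{equation}\label{eq-old}
N(t,d,r)=rt+\tilde O\big(r^2\sqrt{td}+r^3d\big),
\end{equation}
as well as $N(t,d,r)=rt+\tilde O(rd\sqrt{rt}+r^2d^2)$. Random Tverberg partitions have also been studied in \cite{DH19,DD26}.

Recently, Lopez and Sober\'on \cite{LS26} used discrepancy theory to show that $N(t,d,r)=rt+\Theta_{d,r}(t^{1/2-1/(2d)})$; see \cite{Top26} for continuous maps. They note that the implied constants depend polynomially on $d$ and $r$. When $\ln t=o(d)$, the factor $t^{-1/(2d)}$ tends to $1$, so the whole problem lies in those constants. Our main result gives the second term with its dependence on all three parameters and its numerical constant.

\begin{theorem}\label{thm-main}
For every $\eps>0$ there is a $K$ such that, if $r\ge K$ and $t\ge Kd\ln r$, then
\[
N(t,d,r)\le rt+(\sqrt2+\eps)\,r\sqrt{t(d+1)\ln r}.
\]
A uniformly random partition of at least this many points has tolerance $t$ with probability at least $1-\eps$. If in addition $rt\le d^2$, then
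\[
N(t,d,r)\ge rt+(\sqrt2-\eps)\,r\sqrt{t(d+1)\ln r}.
\]
\end{theorem}

The condition $t\ge Kd\ln r$ only says that the second term is small compared with the first. For smaller $t$, monotonicity gives $N(t,d,r)=O(rd\ln r)$. Thus the factors $r^2$ and $r^3$ in \eqref{eq-old} both become $r$, up to logarithms. When the number of parts is fixed we also get an asymptotic formula.

\begin{theorem}\label{thm-fixed}
For each $r\ge2$ there is a constant $c_r>0$ such that, if $t/d\to\infty$ and $t=o(d^2)$, then
\[
N(t,d,r)=rt+(c_r+o(1))\,r\sqrt{td}.
\]
A uniformly random partition attains the upper bound with probability $1-o(1)$.
\end{theorem}

The constant is defined in \eqref{eq-cr}. The two theorems together show that $c_r/\sqrt{2\ln r}\to1$. As far as we know, the second term of $N(t,d,r)$ had not been determined asymptotically in any range with $d\ge2$.

The value $\sqrt2$ has a simple source. Put $rm$ points in equal clusters at the vertices of a simplex and color them at random. In each cluster the rarest color falls short of its mean by about $\sqrt{2(m/d)\ln r}$. Deleting the rarest color of every cluster destroys the intersection, and takes about $m-\sqrt{2md\ln r}$ deletions. We have to show that no set is worse than this one for random partitions. Since this set has much better partitions than the random one, we also need a set on which \textit{every} partition does this badly.

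Section \ref{sec-covers} restates the problem in terms of half-spaces. Section \ref{sec-count} contains the main tool, a counting theorem with a sharp exponent. The two halves of Theorem \ref{thm-main} are proved in Sections \ref{sec-upper} and \ref{sec-lower}, and Theorem \ref{thm-fixed} in Section \ref{sec-fixed}. Section \ref{sec-remarks} describes the cases that remain open.

\section{Covers by half-spaces}\label{sec-covers}

We write $D=d+1$ and allow repeated points. The letter $C$ denotes a constant that may change from line to line, and is absolute unless we say otherwise. A partition of $X$ is a \textit{labeling} $\chi:X\to[r]$, whose values we call colors. The distance between two labelings is the number of points where they differ.

A \textit{cover} is a tuple $\ell=(\ell_1,\dots,\ell_r)$ of affine functions on $\rr^d$ with sum zero. The sets $\{\ell_j\le0\}$ then cover $\rr^d$. Define
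\[
\tau(\chi)=\min_\ell\ \#\{x\in X:\ell_{\chi(x)}(x)\le0\}.
\]
The following is a standard separation argument (compare \cite[Lemma 1]{LS26}).

\begin{lemma}\label{lem-dual}
The partition $\chi$ has tolerance $t$ if and only if $\tau(\chi)>t$.
\end{lemma}

\begin{proof}
We must show that finite sets $B_1,\dots,B_r$ have $\bigcap_j\conv B_j=\emptyset$ exactly when some cover has $\ell_j>0$ on $B_j$ for all $j$. Such a cover clearly excludes a common point. For the converse, if some $B_j$ is empty we use constant functions. Otherwise, separate $\prod_j\conv B_j$ from the diagonal of $(\rr^d)^r$. This gives linear functions with sum zero whose minima on the sets $B_j$ have positive sum. Adding constants with sum zero makes every minimum positive.
\end{proof}

A small perturbation of $X$ does not increase $\tau$, so repeated points may be used in lower bounds for $N$.

A labeling $f$ is \textit{tight} if some cover has $\ell_j(x)>0$ whenever $j\ne f(x)$. It remains tight if we add an unused color: give that color a small positive constant function and subtract this constant from $\ell_1$. For $S\subset[r]$, let $\ell_S=\sum_{j\in S}\ell_j$. We call $f$ \textit{$\eta$-tight} if there is a cover such that
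\begin{equation}\label{eq-eta}
\#\{x:f(x)\notin S,\ \ell_S(x)\le0\}\le\eta|X|\qquad\text{for every nonempty }S\subset[r].
\end{equation}
In that case, for every map $\phi:[r]\to[q]$, the labeling $\phi\circ f$ is tight after $q\eta|X|$ or fewer points are removed. To see this, add up the $\ell_j$ over each fiber of $\phi$.

We use three counting results.
\begin{itemize}
\item Half-spaces cut out at most $\sum_{i\le D}\binom ni$ subsets of $n$ points.
\item For any $n$ points there are $(C/\alpha)^D$ half-spaces such that every half-space differs from one of them on at most $\alpha n$ of the points (Haussler \cite{Hau95}).
\item Any $M\ge P$ quadratic polynomials in $P$ variables have at most $(CM/P)^P$ sign patterns \cite[Theorem 6.2.1]{Mat02}.
\end{itemize}
The probabilistic inequalities that we invoke by name can be found in \cite{Ver18}.

\section{Counting tight labelings}\label{sec-count}

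The vertices of a simplex have $r^D$ tight labelings. We show that this exponent is essentially the largest possible.

\begin{theorem}\label{thm-count}
For every $\delta>0$ there is a $C_\delta$ such that any $n$ points in $\rr^d$ have at most $\big(C_\delta(1+n/D)\big)^{10D}\,r^{(1+\delta)D}$ tight labelings with $r$ colors.
\end{theorem}

The idea is to give random values to the colors and to detect, in the resulting vector, the linear dependences among the points. The difficulty is that the vectors $\ell(x)$ can have very different lengths, and small groups of them can almost cancel. We correct both defects by multiplying by a sparse matrix. The first lemma shows that there are essentially only $C^n$ ways to do so.

A \textit{pattern of degree $u$} is a family $B=(B_x)_{x\in[n]}$ of subsets of $[n]$ with $x\in B_x$ and $|B_x|\le u$. An $n\times n$ matrix $W$ \textit{fits} $B$ if $W_{xx'}=0$ for $x'\notin B_x$. In the next lemma and its proof, norms, distances and balls refer to the root mean square of the coordinates. Volumes and side lengths of cubes are the usual ones.

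\begin{lemma}\label{lem-chart}
For every $u\ge1$ and $0<\eps<1$ there are a constant $C_1$ and infinitely many integers $K$ with the following property. Let $E\subset\rr^n$ be a subspace and $B$ a pattern of degree $u$. The matrices that fit $B$ can be split into at most $C_1^n$ classes, each with an orthogonal projection $\Pi$ of rank at least $n-\dim E$, so that for each class the set
\[
\{(\Pi y^1,\dots,\Pi y^K):\ y^1,\dots,y^K\in WE\cap[-1,1]^n\text{ for some $W$ in the class}\}
\]
is covered by $e^{\eps Kn}$ balls of radius $\eps$. The classes and projections do not depend on $K$.
\end{lemma}

\begin{proof}
Let $C_0$ be the absolute constant found in Step 2. Put $L=\lfloor4C_0/\eps\rfloor+1$ and $\beta=\eps/10$, and let $\sigma\le\beta^L$ be the reciprocal of an integer. Take an integer $K_0\ge u\ln(1/\sigma)+4/\eps$ and put $\nu=K_0n$.

\textit{Step 1: the classes.} Fix a basis of $E$. For each $W$ choose basis vectors $e_1,\dots,e_k$ whose images form a basis of $WE$. There are at most $2^n$ choices, and we treat each separately. Let $P_W$ be the Euclidean unit vector in the direction of $We_1\wedge\dots\wedge We_k$. Up to scaling, $P_W^{\otimes a}$ is a polynomial of degree at most $an$ in $un$ variables. So these vectors span a space of dimension at most $M_0=(e(a+1))^{un}$.

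In such a space there are at most $2M_0$ unit vectors whose squared inner products are all at most $1/(2M_0)$. This follows from the inequality $\operatorname{rank}G\ge(\operatorname{tr}G)^2/\operatorname{tr}G^2$ for their Gram matrix. Choose a maximal such family among the $P_W^{\otimes a}$. Every $W$ can then be assigned to a member $W'$ of the family so that the principal angles $\varphi_i$ between $WE$ and $V=W'E$ satisfy
\[
\prod_i\cos^2\varphi_i=\langle P_W,P_{W'}\rangle^2\ge(2M_0)^{-1/a}.
\]
If $a$ is large in terms of $u$ and $\sigma$, this gives $\sum_i\sin^2\varphi_i\le\sigma^2n$. This assignment defines the classes, and $\Pi$ is the projection onto $V^\perp$.

Fix a class. For $W$ in it, let $\mathcal K_W\subset\rr^\nu$ be the image of the unit ball of $(WE)^{K_0}$ under $\Pi$, applied to each component. It is a convex subset of the unit ball.

\textit{Step 2: the union of the sets $\mathcal K_W$ contains at most $e^{C_0\nu}$ points at pairwise distances greater than $\sigma$.} Let $\mathcal Y$ be the union of the balls of radius $2$ in the spaces $(WE)^{K_0}$. It lies in the image of a quadratic map in $K_0k+un\le2\nu$ variables, and it meets at most $C^\nu$ unit lattice cubes. Cut each of these into cubes of side $\sigma$, using at most $2\nu/\sigma$ hyperplanes. By the bound on sign patterns, $\mathcal Y$ is covered by $C^\nu\sigma^{-K_0k-un}\le(eC)^\nu\sigma^{-K_0k}$ small cubes. Hence its $2\sigma$-neighborhood has volume at most $C^\nu\sigma^{\nu-K_0k}$.

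Let $y$ be in the unit ball of $(WE)^{K_0}$. A random point $v$ of a centered unit cube in $V^{K_0}$ has expected squared distance at most $\sigma^2/12$ from $(WE)^{K_0}$. So at least half of these $v$ are within $\sigma$ of that space. Consider the sums $y+v+v'$, where $v$ is such a point and $v'$ lies in a centered cube of side $\sigma$ in $(V^\perp)^{K_0}$. They form a set of volume at least $\sigma^{\nu-K_0k}/2$ in the $2\sigma$-neighborhood of $\mathcal Y$. Two such sets are disjoint if the corresponding points $\Pi y$ are more than $\sigma$ apart. Comparing volumes proves the claim.

\textit{Step 3: longer tuples.} We use a tree argument in the style of Littlestone \cite{Lit88}. Let $K=JK_0$ and $\mathcal S=\bigcup_W\mathcal K_W^J$, so that an element of $\mathcal S$ has $J$ blocks in $\rr^\nu$. Let $\cov(\mathcal A)$ be the least number of balls of radius $\eps$ that cover $\mathcal A$. Split the unit ball of $\rr^\nu$ into $Q\le(C/\sigma)^\nu$ cells of diameter at most $\sigma$. Put $M=\lceil e^{\eps\nu/4}\rceil\le e^{\eps\nu/2}$.

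We prove the following for $0\le i\le L$ by induction. \textit{If $\mathcal A\subset\mathcal S$ and $\cov(\mathcal A)>M^J(2JQ)^i$, then there are $M^i$ points at pairwise distances greater than $\beta^i$, each a convex combination of the blocks of an element of $\mathcal A$.}

The case $i=0$ is trivial. For $i\ge1$, call a cell heavy for $b\in[J]$ if the set of elements of $\mathcal A$ with block $b$ in that cell has $\cov>M^J(2JQ)^{i-1}$. If for each $b$ the heavy cells could be covered by $M$ balls of radius $\eps$, we would have
\[
\cov(\mathcal A)\le M^J+JQ\cdot M^J(2JQ)^{i-1}\le M^J(2JQ)^i.
\]
So for some $b$ there are $M$ heavy cells that contain points more than $\eps$ apart. Apply the induction hypothesis to the elements with block $b$ in each of these cells. If a point $s$ comes from the element $z$, replace it by $(1-2\beta)z_b+2\beta s$. Two new points from the same cell are more than $2\beta^i-\sigma\ge\beta^i$ apart. Two from different cells are at least $(1-2\beta)(\eps-2\sigma)-4\beta>\beta$ apart. This completes the induction.

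These convex combinations lie in $\bigcup_W\mathcal K_W$, and $M^L>e^{C_0\nu}$. Step 2 therefore gives $\cov(\mathcal S)\le M^J(2JQ)^L$. This is at most $e^{\eps Kn}$ once $J$ is large in terms of $\eps$.
\end{proof}

Let $\pi$ be the distribution on $\{0,1\}^K$ whose coordinates are independent and equal to $1$ with probability $p$. Let $\Gamma$ assign to each color an independent sample from $\pi$.

\begin{lemma}\label{lem-hash}
For every $0<\delta<1$ there are $p$ and $K$ with the following property. For every set $X$ of $n\ge D/(1-\delta)$ points in $\rr^d$ there is a set $\cZ\subset(\{0,1\}^K)^X$ with $\pi^X(\cZ)\le e^{-10n}$ such that $\mathbb P(\Gamma\circ f\in\cZ)\ge1/2$ for every tight labeling $f$ of $X$.
\end{lemma}

\begin{proof}
Put $\kappa=\delta/20$, $\theta=\kappa^2/2$, $p=\kappa^4/4$ and $I=\lfloor4/(\kappa\theta)^2\rfloor+1$. Let $E\subset\rr^X$ be the space of restrictions of affine functions. We apply Lemma \ref{lem-chart} with $u=\lceil1+2^I\theta^{-2}\rceil$ and $\eps=\kappa^2p^2/16$. Its projections have trace at least $\delta n$.

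Write each projection as $\Pi=\Pi'+\Pi''$, where $\Pi''$ keeps the entries of absolute value greater than $\theta$. The rows of $\Pi$ have Euclidean norm at most $1$. So each row of $\Pi''$ has at most $\theta^{-2}$ nonzero entries, and their absolute values sum to at most $1/\theta$.

The pattern $B_x=\{x\}$ has \textit{depth} $0$. If $B$ has depth $i<2^I$ and $\Pi$ belongs to one of its classes, the pattern $B^\Pi_x=B_x\cup\{x':\Pi''_{xx'}\ne0\}$ has depth $i+1$. All these patterns have degree $u$. Together they have at most $C_2^n$ classes, where $C_2$ depends only on $\delta$.

\textit{Step 1: the set $\cZ$.} Regard an element $\xi$ of $(\{0,1\}^K)^X$ as $K$ vectors $\xi^i\in\{0,1\}^X$, and put $\bar\xi^i=\xi^i-p\mathbf1$. Let $\cZ$ be the set of $\xi$ that violate one of the following conditions for one of the classes:
\begin{enumerate}
\item[(a)] $|\sum_i\langle\Pi y^i,\bar\xi^i\rangle|\le\kappa pKn$ for all $W$ in the class and all $y^i\in WE\cap[-1,1]^X$;
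\item[(b)] $\sum_i\langle\xi^i,\Pi\bar\xi^i\rangle\ge10\kappa pKn$;
\item[(c)] $\sum_i\sum_x\big(|(\Pi'\bar\xi^i)_x|-\kappa\big)_+\le2\kappa pKn$.
\end{enumerate}
For one class, each condition fails with $\pi^X$-probability at most $Ce^{-cKn}$, where $c=c(\delta)>0$.

For (a), apply Hoeffding's inequality to the $e^{\eps Kn}$ centers given by Lemma \ref{lem-chart}. Each has inner product with $\bar\xi$ above $\kappa pKn/2$ in absolute value with probability at most $2e^{-2\eps Kn}$. Passing to a center changes the inner product by at most $\eps Kn$.

The sum in (b) has mean $p(1-p)K\operatorname{tr}\Pi\ge19\kappa pKn$. Since $\langle\xi^i,\Pi\bar\xi^i\rangle=\langle\bar\xi^i,\Pi\bar\xi^i\rangle+p\langle\Pi\mathbf1,\bar\xi^i\rangle$, the inequalities of Hanson--Wright and Hoeffding apply.

For (c), note that $(|s|-\kappa)_+\le s^4/\kappa^3$ and $\EE(\Pi'\bar\xi^i)_x^4\le p\theta^2+3p^2=\kappa^4p$. So the sum has mean at most $\kappa pKn$. It is a convex function of $\xi$ with Euclidean Lipschitz constant at most $(1+1/\theta)\sqrt{Kn}$, so Talagrand's inequality applies.

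A union bound gives $\pi^X(\cZ)\le e^{-10n}$ for large $K$.

\textit{Step 2: choosing a matrix.} Fix a tight labeling $f$ and its cover $\ell$. We may assume that some color is unused. Let $e_j$ be the coordinate vector of the color $j$. A family $h=(h_x)_{x\in X}$ of probability vectors on the colors is \textit{$B$-admissible} if, for some $W$ that fits $B$,
\begin{equation}\label{eq-adm}
h_x-e_{f(x)}=\sum_{x'}W_{xx'}\,\ell(x')\qquad\text{for all }x.
\end{equation}
These families form a convex set, which grows with $B$. We say that $h$ \textit{avoids} $B$ if each $h_x$ vanishes on $f(B_x)$.

There is always a $B$-admissible family that avoids $B$. Given $x$, choose for each $j\in f(B_x)$ a point $x_j\in B_x$ of color $j$. By tightness, $e_j+\ell(x_j)/|\ell_j(x_j)|$ is a probability vector that is positive on every color except $j$. Use it as the transition law from $j$ in a Markov chain started at $f(x)$. The chain leaves $f(B_x)$ in finite expected time, since some color is unused. Let $h_x$ be its distribution on leaving. Then $h_x-e_{f(x)}$ is the sum of the vectors $\ell(x_j)/|\ell_j(x_j)|$, weighted by the expected numbers of visits.

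For each $B$-admissible $h$ fix a matrix $W$ as in \eqref{eq-adm}, and let $\Pi$ be the projection of its class. We claim that for some $B$ of depth less than $2^I$ and some $B$-admissible $h$,
\begin{equation}\label{eq-flat}
\sum_{x,x'}|\Pi''_{xx'}|\,h_x(f(x'))\le\kappa n.
\end{equation}
Suppose not, and write $|h|^2=\sum_{x,j}h_x(j)^2$. Then every such $h$ satisfies $\sum_x\max_{j\in f(B_x^\Pi)}h_x(j)>\kappa\theta n$. Consequently $|h-h'|^2>\kappa^2\theta^2n$ for every $h'$ that avoids $B^\Pi$.

We now use the doubling argument behind James's bound on trees in uniformly convex spaces \cite{Jam72}. We show by induction on $i\le I$ that if $B$ has depth $k\le2^I-2^i$, then there are $B'\supset B$ of depth at most $k+2^i-1$ and a $B'$-admissible $h$ that avoids $B$ and satisfies
\[
|h|^2\le(1-i\kappa^2\theta^2/4)\,n.
\]
The Markov chain gives the case $i=0$. To pass from $i$ to $i+1$, apply the hypothesis to $B$ and obtain $B'$ and $h$, with projection $\Pi$. Apply it again to $(B')^\Pi$ and obtain $B''$ and $h'$. The family $(h+h')/2$ is $B''$-admissible and avoids $B$, and the parallelogram law gives the required bound on its norm. For $i=I$ the bound is negative. This contradiction proves \eqref{eq-flat}.

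\textit{Step 3: conclusion.} Take $h$ and $W$ satisfying \eqref{eq-flat}. Let $\gamma^1,\dots,\gamma^K$ be the coordinates of $\Gamma$, regarded as vectors indexed by the colors. Put $\xi=\Gamma\circ f$ and $b^i_x=\langle\gamma^i,h_x\rangle\in[0,1]$. By \eqref{eq-adm}, the vector $y^i=b^i-\xi^i$ lies in $WE\cap[-1,1]^X$.

If $\xi\notin\cZ$, then (a) and (b) give $\sum_i\langle b^i,\Pi\bar\xi^i\rangle\ge9\kappa pKn$. By (c),
\[
G:=\sum_{i=1}^K\Big(\kappa\sum_xb^i_x+\langle b^i,\Pi''\bar\xi^i\rangle\Big)\ge7\kappa pKn.
\]
On the other hand, $\EE b^i_x=p$ and $\EE(b^i_x\bar\xi^i_{x'})=p(1-p)h_x(f(x'))$. So \eqref{eq-flat} gives $\EE G\le2\kappa pKn$. The $K$ terms of $G$ are independent and bounded by $(1+1/\theta)n$ in absolute value. For large $K$, Chebyshev's inequality gives $\mathbb P(\xi\notin\cZ)\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count}]
We use a version of order-shattering \cite{ARS02}. A vector $(k_1,\dots,k_n)$ of positive integers is a \textit{profile} of $\cF\subset[r]^n$ if there is a nonempty subfamily in which every prefix of length $x-1$ has exactly $k_x$ extensions of length $x$. The number of profiles is $|\cF|$. This follows by induction on $n$, because $(k_1,k')$ is a profile exactly when $k'$ is a profile of at least $k_1$ of the sections $\{f\in\cF:f(1)=j\}$.

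Fix a profile of the family of tight labelings, and choose $f$ uniformly from a corresponding subfamily. Given the earlier labels, $f(x)$ is uniform on $k_x$ colors.

Let $T_1=\{x:k_x\ge2\}$. For every $S\subset[r]$, the set $f^{-1}(S)$ is cut out by a half-space. Choose $S$ uniformly at random. The binary entropy of a probability $\rho$ is at least $4\rho(1-\rho)$. So the event $f(x)\in S$, given $S$ and the earlier labels, has entropy at least $1-1/k_x$. By the chain rule, $2^{|T_1|/2}\le\sum_{i\le D}\binom{|T_1|}i$. Hence $|T_1|\le10D$.

Take $K$ from Lemma \ref{lem-hash} and let $T_2=\{x:k_x\ge2^K\}$. Suppose that $|T_2|\ge D/(1-\delta)$. For fixed $\Gamma$, let $R_\Gamma$ be the relative entropy of the law of $\Gamma\circ f|_{T_2}$ with respect to $\pi^{T_2}$. The empirical distribution of $k$ samples from $\pi$ has expected $\chi^2$-divergence $(2^K-1)/k$ from $\pi$, and this bounds its expected relative entropy. The chain rule and convexity now give $\EE R_\Gamma\le|T_2|$. However, Lemma \ref{lem-hash} applied to $T_2$ gives
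\[
\EE R_\Gamma\ge\mathbb P(\Gamma\circ f|_{T_2}\in\cZ)\ln\frac1{\pi^{T_2}(\cZ)}-\ln2\ge5|T_2|-\ln2,
\]
a contradiction.

So there are at most $\sum_{i\le10D}\binom ni\,2^{10(K+1)D}r^{D/(1-\delta)}$ profiles. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{corollary}\label{cor-net}
For every $\alpha>0$ there are $\eta>0$ and $r_0$ such that the following holds for $r\ge r_0$. Any $n$ points in $\rr^d$ have a set $\cG$ of at most $r^{(1+\alpha)D}$ labelings such that every $\eta$-tight labeling is within distance $\alpha n$ of $\cG$.
\end{corollary}

\begin{proof}
Let $\delta=\min\{\alpha/4,1/10\}$, let $q\ge2^{1/\delta}$ be large, and let $\eta$ be small in terms of $q$. Consider the labelings with $q$ colors that are tight outside a set of at most $q\eta n$ exceptional points.

Suppose that $M=\lfloor q^{(1+\delta)D}\rfloor+1$ of them are pairwise more than $\delta^2n/2$ apart. Sample $s=\lceil2\delta^{-2}\ln(4M)\rceil$ points independently. A given labeling agrees with one of the others on the sample with probability at most $1/4$. It has more than $4q\eta s$ exceptional points in the sample with probability at most $1/4$. Applying Theorem \ref{thm-count} to subsets of a suitable sample gives
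\[
\frac M2\le\big(C_{\delta/2}(1+s/D)\big)^{10D}\,q^{(1+\delta/2)D}\sum_{i\le4q\eta s}\binom siq^i .
\]
Here $s/D=O(\delta^{-2}\ln q)$, and the sum is at most $2^D$ for small $\eta$. This is false for large $q$. So all these labelings lie within $\delta^2n/2$ of a set $\mathcal N$ of size at most $q^{(1+\delta)D}$.

Let $k=\lceil(\log_qr)/(1-2\delta)\rceil$. A Hamming ball of radius $\delta k$ in $[q]^k$ has at most $q^{2\delta k}$ elements. A greedy choice therefore gives maps $\phi_1,\dots,\phi_k:[r]\to[q]$ such that any two colors are separated by more than $\delta k$ of them. For an $\eta$-tight $f$, record a nearest element of $\mathcal N$ to each $\phi_i\circ f$. Two labelings with the same record are within distance $\delta n$. For large $r$ there are at most $q^{(1+\delta)Dk}\le r^{(1+4\delta)D}$ records. Let $\cG$ contain one labeling for each.
\end{proof}

\section{Random partitions with tolerance}\label{sec-upper}

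Let $X$ have $n=rm$ points and let $\chi$ be a uniformly random labeling. Put $A=D\ln r$, assume that $m\ge10A$, and let $I=\lceil\log_2(m/A)\rceil$. For a labeling $f$, possibly defined on only part of $X$, let
\[
Z(f)=\#\{x:\chi(x)=f(x)\}-|\operatorname{dom}f|/r .
\]

A cover may have many negative values at a point. The next lemma selects one of them using little information. It is based on the precision sampling of Andoni, Krauthgamer and Onak \cite{AKO11}.

\begin{lemma}\label{lem-select}
There is a random variable $\omega$, independent of $\chi$, that determines families $\cF_1,\dots,\cF_I$ of partial labelings with $\ln|\cF_i|\le Ci^8A$. There is also an event $\mathcal E$, depending on $(\omega,\chi)$ and of probability at least $1-e^{-I}$, such that the following holds. For every affine map $v:\rr^d\to\rr^r$ with no zero on $X$, with probability at least $0.9$ over $\omega$ there are $f_i\in\cF_i$ such that:
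\begin{enumerate}
\item[(i)] for each $i$, all but $Ci^22^{-i}n$ of the points with $\sum_jv_j(x)\le0$ satisfy $f_i(x)=\dots=f_I(x)=j$ for some $j$ with $v_j(x)<0$;
\item[(ii)] for every $\chi$ for which $\mathcal E$ holds, at most $CI^{11}A$ points have $\chi(x)=f_I(x)$ and $v_{\chi(x)}(x)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each \textit{round} $a\le I$, take independent uniform $U_{a,j}\in(0,1)$ and put $z^a_j(x)=v_j(x)/U_{a,j}$. The \textit{score} of $j$ at $x$ in this round is $\frac2\pi\arcsin(z_j^a(x)/|z^a(x)|)$. It has the sign of $v_j(x)$.

Suppose that $\sum_jv_j(x)\le0$. Scale $v(x)$ so that its negative entries sum to $-1$; then $\sum_j|v_j(x)|\le2$. Some $z^a_j$ is at most $-1$ with probability at least $1-1/e$. Some $|z_j^a|$ exceeds $40$ with probability at most $1/20$, and the squares of the entries with $|z_j^a|\le40$ have expected sum at most $80$. So $|z^a|\le40$ with probability at least $0.9$. Hence each round has a score below $-1/100$ with probability at least $1/2$. Call $x$ \textit{missed} at level $i$ if none of the first $i$ rounds has one.

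For a standard Gaussian vector $g\in\rr^r$, the score equals the expectation of $\operatorname{sgn}(g_j)\operatorname{sgn}\langle g,z^a(x)\rangle$. At \textit{level} $i$, estimate the scores of each round $a\le i$ by averaging over $\lceil Ci^5\ln r\rceil$ independent Gaussian vectors. Let $\omega$ consist of all these vectors and the $U_{a,j}$. Put $\eps_i=10^{-3}i^{-2}$, and call $x$ \textit{unlucky} at level $i$ if one of its estimates is wrong by more than $\eps_i/2$. By Hoeffding's inequality this has probability at most $2^{-i}/r$. By Markov's inequality, with probability at least $0.9$, every level $i$ has at most $40i^22^{-i}n$ missed points and at most $40i^22^{-i}m$ unlucky points. Assume that this holds.

The estimates depend on $v$ only through the half-spaces $H=\{x:\langle g,z^a(x)\rangle\ge0\}$. By Haussler's theorem, at level $i$ we can replace each $H$ by a half-space $H'$ from a fixed family of size $e^{CiD}$, changing at most $i^{-3}2^{-i}n$ points. Call $x$ \textit{spoiled} at level $i$ if this changes one of its estimates by more than $\eps_i/2$. A spoiled point lies in at least a fraction $\eps_i/4$ of the sets $H\triangle H'$ of some round. So any $T\subset X$ contains at most
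\begin{equation}\label{eq-spoiled}
Ci^3\max|T\cap(H\triangle H')|
\end{equation}
spoiled points. In particular, $X$ contains at most $C2^{-i}n$ of them.

A color is \textit{accepted} at $x$ at level $i$ if one of its modified estimates is at most $-1/(200i)$. Let $f_i(x)=f_{i-1}(x)$ if that color is defined and accepted. Otherwise let $f_i(x)$ be the least accepted color, if there is one. Given $\omega$, the labeling $f_i$ is determined by the half-spaces $H'$ of the first $i$ levels. So it lies in a family $\cF_i$ of the stated size.

If $x$ is neither unlucky nor spoiled at level $i$, then each accepted color has $v_j(x)<0$, and each color with a score below $-1/100$ in the first $i$ rounds is accepted. If the same holds at level $i+1$, accepted colors stay accepted, since $2\eps_i\le\frac1{200i}-\frac1{200(i+1)}$. Summing the exceptions over the levels from $i$ to $I$ proves (i).

For a partial labeling $f$, let $T_f=\{x:\chi(x)=f(x)\}$, and let $T'$ be an independent copy of $T_f$. Let $Q$ range over the symmetric differences of two half-spaces, restricted to $X$. Jensen's inequality gives
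\[
\EE\max_Qe^{(|Q\cap T_f|-2|Q|/r)/3}\le\EE\max_Qe^{(|Q\cap T_f|-2|Q\cap T'|)/3}.
\]
Condition on $T_f\cup T'$ and bound the maximum by a sum over the traces of the sets $Q$ on it. Each trace contributes at most $1$ in expectation, because $e^{1/3}+e^{-2/3}<2$. The sets $Q$ have VC-dimension at most $10D$, so the expected number of traces is at most $\sum_{i\le10D}(2m)^i/i!\le e^{CIA}$.

Let $\mathcal E$ be the event that $|Q\cap T_f|\le2|Q|/r+CI^8A$ for all $f\in\cF_I$ and all $Q$. By Markov's inequality and a union bound, it has probability at least $1-e^{-I}$. A point counted in (ii) lies in $T_{f_I}$ and is unlucky or spoiled at level $I$. There are at most $40I^2A$ unlucky points. On $\mathcal E$, \eqref{eq-spoiled} bounds the number of spoiled points in $T_{f_I}$ by $CI^{11}A$.
\end{proof}

We can now show that only the $\eta$-tight labelings matter.

\begin{proposition}\label{prop-reduce}
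Let $0<\alpha,\eta<1/2$. Suppose that every $\eta$-tight labeling is within distance $\alpha n$ of a set $\cG$ of labelings with $\ln|\cG|\le\alpha^{-1/2}A$. If $m/A$ is large in terms of $\alpha$ and $\eta$, then with probability at least $1-\alpha$,
\[
\tau(\chi)\ge m-\max\Big\{0,\max_{f\in\cG}(-Z(f))\Big\}-C\alpha^{1/5}\sqrt{mA}.
\]
\end{proposition}

\begin{proof}
Take two independent copies $\omega,\omega'$ in Lemma \ref{lem-select}, with families $\cF_i,\cF_i'$ and events $\mathcal E,\mathcal E'$. Let $i_0=\lceil\log_2(1/\alpha)\rceil$. If $f$ and $f'$ are within distance $\beta n$, Bernstein's inequality gives $|Z(f)-Z(f')|\le C(\sqrt{\beta ms}+s)$ with probability at least $1-2e^{-s}$. By union bounds, with probability at least $1-\alpha/2$ the events $\mathcal E,\mathcal E'$ and the following statements all hold.
\begin{enumerate}
\item[(a)] If $i_0\le i<I$, and $f\in\cF_i$ and $f'\in\cF_{i+1}$ are within distance $Ci^22^{-i}n$, then $|Z(f)-Z(f')|\le C(i^52^{-i/2}\sqrt{mA}+i^8A)$.
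\item[(b)] If $f\in\cG$ and $f'\in\cF_{i_0}$ are within distance $Ci_0^2\alpha n$, then $|Z(f)-Z(f')|\le C\alpha^{1/5}\sqrt{mA}$.
\item[(c)] If $f\in\cF_I$ and $f'\in\cF'_I$, the number of $x$ with $\chi(x)\in\{f(x),f'(x)\}$ is at least its mean minus $CI^4\sqrt{mA}$.
\end{enumerate}

Given $\chi$, choose a cover $\ell$ that attains $\tau(\chi)$. After a perturbation, no $\ell_j$ vanishes at a point of $X$. Apply Lemma \ref{lem-select} to $v=\ell$, using $\omega$, and extend $f_I$ arbitrarily to a labeling $\bar f$ of $X$.

Suppose first that $\bar f$ and $\ell$ satisfy \eqref{eq-eta}. Then some $f\in\cG$ is within $\alpha n$ of $\bar f$, and hence within $Ci_0^2\alpha n$ of $f_{i_0}$. By (a) and (b),
\[
Z(f_I)\ge Z(f)-C\alpha^{1/5}\sqrt{mA}-CI^9A .
\]
The lemma gives $\tau(\chi)\ge m+Z(f_I)-CI^{11}A$. The conclusion follows, since $I^{11}A=o(\sqrt{mA})$ as $m/A\to\infty$.

Suppose instead that \eqref{eq-eta} fails for a set $S$. Apply the lemma, now using $\omega'$, to the map with coordinates $\ell_j$ for $j\in S$ and $0$ for $j\notin S$. We obtain a labeling $f'_I$ that is defined and different from $f_I$ on at least $(\eta-o(1))n$ points. By (c) and part (ii) of the lemma, $\tau(\chi)\ge(1+\eta-o(1))m\ge m$.

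For each $\chi$, the applications of the lemma succeed with probability at least $0.8$ over $(\omega,\omega')$. If they succeed and the conclusion fails, then one of the events listed above has failed. So the conclusion fails with probability at most $(\alpha/2)/0.8\le\alpha$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-main}]
Let $\alpha$ be small, and take $\eta$ and $\cG$ from Corollary \ref{cor-net}. Chernoff's bound gives $\mathbb P(Z(f)\le-s)\le e^{-s^2/(2m)}$. So, with probability at least $1-r^{-\alpha}$, every $f\in\cG$ has $-Z(f)\le\sqrt{2(1+2\alpha)mA}$. If $r$ and $m/A$ are large, Proposition \ref{prop-reduce} shows that
\[
\tau(\chi)\ge m-(\sqrt2+\eps/2)\sqrt{mA}
\]
with probability at least $1-\eps$. For $n=\lfloor rt+(\sqrt2+\eps)r\sqrt{tA}\rfloor$ and large $t/A$, the right side exceeds $t$. Additional points cannot decrease $\tau$.
\end{proof}

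\section{Sets with no better partition}\label{sec-lower}

We build one point set that contains many random configurations. The partition has to be chosen first, and the configuration that defeats it can be selected afterwards. The point of the next lemma is that $s$ alternatives for each of $k$ blocks cost only $k+s$ blocks of coordinates. The use of entries of very different magnitudes is in the spirit of the Lawrence oriented matroids in \cite{RA01}.

\begin{lemma}\label{lem-switch}
Let $G$ be a set of $r\lambda$ elements and let $y_1,\dots,y_s:G\to\rr^{b-1}$ be maps. Write $\tau_a$ for the function $\tau$ of the multiset $y_a(G)$. Suppose that
\begin{equation}\label{eq-average}
\frac1s\sum_{a=1}^s\tau_a(\chi)\le\lambda-\Delta\qquad\text{for every }\chi:G\to[r].
\end{equation}
If $(k+s)b\le d+1$ and $k(\lambda-\Delta)\le t$, then $N(t,d,r)>kr\lambda$.
\end{lemma}

\begin{proof}
Let $\rho>0$ be small. For $(i,x)\in[k]\times G$, define $v_{i,x}\in(\rr^b)^{k+s}$ as follows. Its block $i+a$ is $\rho^{a^2}(y_a(x),1)$ for $a\in[s]$, and its other blocks are zero. The sum of the last coordinates of the blocks is positive on all these vectors. Dividing by that sum gives $kr\lambda$ points in an affine space of dimension at most $d$. Positive rescaling does not affect the signs of linear functions.

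For $a\in[s]$, let $T_a:(\rr^b)^{k+s}\to(\rr^b)^k$ be the linear map whose block $h$ is $\rho^{-2ah-a^2}$ times block $h+a$ of the input. Block $h$ of $\rho^{2ai}T_av_{i,x}$ is
\[
\rho^{(h-i)^2}\big(y_{a+h-i}(x),1\big)
\]
if $a+h-i\in[s]$, and zero otherwise. As $\rho\to0$, this vector tends to the one with $(y_a(x),1)$ in block $i$ and zeros elsewhere.

A labeling of $[k]\times G$ consists of labelings $\chi_1,\dots,\chi_k$ of $G$. By \eqref{eq-average}, some $a$ has $\sum_i\tau_a(\chi_i)\le t$. Let $\ell^i$ be a cover that attains $\tau_a(\chi_i)$, regarded as a tuple of linear functions of block $i$. The functions $\sum_i\ell^i_j\circ T_a$, for $j\in[r]$, form a cover. For small $\rho$, the function with index $j$ is positive at $v_{i,x}$ whenever $\ell^i_j$ is positive at $y_a(x)$. There are finitely many labelings, so one $\rho$ works for all of them. Thus every labeling has $\tau\le t$.
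\end{proof}

We use the lemma with fixed $\delta$ and $b$, with $d\to\infty$ and $t/d\to\infty$, and with
\begin{equation}\label{eq-param}
k=\Big\lfloor\frac{(1-\delta)d}b\Big\rfloor,\quad s=\Big\lfloor\frac{\delta d}b\Big\rfloor,\quad\Delta=c\sqrt{bt/k},\quad\lambda=\Big\lfloor\frac tk+\Delta\Big\rfloor .
\end{equation}
Here $c$ is bounded away from $0$ and $c^2=o(t/d)$, so $t/k\le\lambda=(1+o(1))t/k$. If the average in \eqref{eq-average} is always at most $\lambda-c\sqrt{b\lambda}$, then
\begin{equation}\label{eq-lower}
N(t,d,r)>rt+rk(\Delta-1)=rt+\big(\sqrt{1-\delta}-o(1)\big)\,cr\sqrt{td}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-main}]
We may argue along a sequence with $r\to\infty$, $t/(d\ln r)\to\infty$ and $rt\le d^2$. Then $d\to\infty$. Fix a small $\delta$, and use \eqref{eq-param} with $b=\lceil1/\delta\rceil$ and $c=(1-\delta)^3\sqrt{2\ln r}$.

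Choose all the values $y_a(x)$ independently and uniformly among the $b$ vertices of a simplex. Fix $\chi$. Let $n_j$ be the size of color class $j$, and let $n^a_{y,j}$ be the number of its elements that $y_a$ sends to the vertex $y$. Every labeling of the vertices is tight, so
\[
\tau_a(\chi)\le\sum_y\min_jn^a_{y,j}\le\min_jn_j\le\lambda .
\]
Put $\mu=\lambda/b$ and $z=(1-\delta)\sqrt{2\mu\ln r}$. Then $z/\sqrt\mu\to\infty$ and $z/\mu\to0$. We need the average of the $\tau_a(\chi)$ to be at most $\lambda-(1-\delta)^2bz=\lambda-c\sqrt{b\lambda}$. This is automatic if some $n_j\le\lambda-bz$.

Otherwise, by Markov's inequality, at least $\delta r/2$ colors have $n_j\le\lambda+\delta bz$. For such a color, Stirling's formula for the binomial distribution gives
\[
\mathbb P\big(n^a_{y,j}\le\mu-(1-\delta)z\big)\ge\exp\Big(-\frac{(1+o(1))z^2}{2\mu(1-1/b)}\Big)\ge r^{-1+\delta-o(1)} .
\]
These events are independent for different colors. Except with probability $\exp(-r^{\delta/2})$, one of them occurs at every vertex, and then $\tau_a(\chi)\le\lambda-(1-\delta)bz$.

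The probability that this fails for more than $\delta s$ values of $a$ is at most $2^s\exp(-\delta sr^{\delta/2})$. There are $r^{r\lambda}=r^{O(s)}$ labelings, because $r\lambda=O(rt/d)=O(d)$. By a union bound, some choice of the maps works for all of them. Now apply \eqref{eq-lower} and let $\delta\to0$.
\end{proof}

\section{A fixed number of parts}\label{sec-fixed}

In this section $r$ is fixed, and implied constants may depend on it. Let $g_{y,j}$ be independent standard Gaussian variables. Define
\begin{equation}\label{eq-cr}
w(Y)=\EE\max_{f\text{ tight}}\sum_{y\in Y}g_{y,f(y)},\qquad c_r=\sup\frac{w(Y)}{\sqrt{b|Y|}},
\end{equation}
where the supremum is over all $b\ge1$ and all nonempty finite multisets $Y\subset\rr^{b-1}$. A single point shows that $c_r>0$. A tight labeling is determined by $r$ half-spaces, so Haussler's theorem and Dudley's inequality show that $c_r$ is finite.

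\begin{proof}[Proof of Theorem \ref{thm-fixed}]
Fix a small $\delta>0$. Note that $d\to\infty$.

\textit{Upper bound.} We use the notation of Section \ref{sec-upper}, with $m/D\to\infty$. Let $\alpha$ be small in terms of $\delta$, and let $\eta\le\alpha/(4r)$. Take a maximal set $\cG$ of $\eta$-tight labelings at pairwise distances greater than $\alpha n$. Each is tight outside a set of at most $r\eta n$ exceptional points. Haussler's theorem gives $|\cG|\le(Cr/\alpha)^{rD}$, so Proposition \ref{prop-reduce} applies. It remains to estimate $\max_{f\in\cG}(-Z(f))$. By the bounded differences inequality, this is within $o(\sqrt{mD})$ of its mean with probability $1-o(1)$.

We use Lindeberg's method as in \cite{Cha05}. Consider two sums of $n$ independent centered vectors in $\rr^M$, where corresponding terms have equal covariances and all sup norms have bounded third moments. Their expected largest coordinates differ by $O((n\ln^2M)^{1/3})$. Indeed, replace the maximum by $\beta^{-1}\ln\sum_ie^{\beta x_i}$ and exchange the terms one at a time; the error is $O(\beta^{-1}\ln M+\beta^2n)$.

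The vector $(1/r-\mathbf1[\chi(x)=j])_j$ has the same covariance as $r^{-1/2}(g_{x,j}-\frac1r\sum_ig_{x,i})_j$. The subtracted average does not affect the expected maximum. Therefore
\[
\EE\max_{f\in\cG}(-Z(f))=r^{-1/2}\,\EE\max_{f\in\cG}\sum_{x\in X}g_{x,f(x)}+o(\sqrt{mD}).
\]

Sample $s=LD$ points of $X$ independently, where $L$ is a large constant. Choose $\eta'\le\delta\alpha$ so small that $\sum_{i\le\eta's}\binom si\le e^{\delta^2D}$, and then choose $\eta$ small. By Chernoff's bound, some sample has the following two properties. The distance between any two members of $\cG$ on the sample is at least $(1-\delta)s/n$ times their distance on $X$. Each member has at most $\eta's$ exceptional points in the sample.

Split $\cG$ into at most $e^{\delta^2D}$ groups according to these exceptional points. The members of a group are tight on the rest $Y$ of the sample, where their distances are at least $(1-2\delta)s/n$ times those on $X$. By the Sudakov--Fernique inequality, the expected Gaussian maximum over one group is at most
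\[
\sqrt{\frac n{(1-2\delta)s}}\;w(Y)\le\frac{c_r\sqrt{nD}}{\sqrt{1-2\delta}} .
\]
By Gaussian concentration, taking the maximum over the groups adds at most $\delta\sqrt{2nD}$. We conclude that $\tau(\chi)\ge m-(c_r+O(\delta))\sqrt{mD}$ with probability at least $1-\alpha-o(1)$. This gives the upper bound.

\textit{Lower bound.} Choose $Y\subset\rr^{b-1}$ with $w(Y)\ge(c_r-\delta)\sqrt{b|Y|}$. If we place copies of $Y$ in independent affine subspaces, tight labelings can be chosen separately on each copy, so the ratio in \eqref{eq-cr} does not decrease. We may therefore assume that $\delta\sqrt b\ge r+1$. Use \eqref{eq-param} with $c=c_r-3\delta$, and choose the $y_a(x)$ independently and uniformly from $Y$.

Fix $\chi$, and define $n_j$ and $n^a_{y,j}$ as before. If some $n_j\le\lambda-c\sqrt{b\lambda}$, there is nothing to prove. Otherwise the numbers $\beta_j=(n_j-\lambda)/\sqrt\lambda$ are bounded, and their sum is zero. Write $n^a_{y,j}=n_j/|Y|-\zeta_{y,j}\sqrt{\lambda/|Y|}$. Then $\Phi_a=(\lambda-\tau_a(\chi))/\sqrt\lambda$ is nonnegative and satisfies
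\[
\Phi_a\ge\max_{f\text{ tight}}\sum_{y\in Y}\Big(\frac{\zeta_{y,f(y)}}{\sqrt{|Y|}}-\frac{\beta_{f(y)}}{|Y|}\Big).
\]
As $\lambda\to\infty$, the array $\zeta$ converges in distribution to $(g_{y,j}-\bar g_j)$, where $\bar g_j$ is the average of $g_{y,j}$ over $y$. The convergence is uniform in $\chi$.

In the limit, take the labeling $f$ that attains the maximum in $w(Y)$. By symmetry each $f(y)$ is uniform on $[r]$, so the terms $\beta_{f(y)}$ have mean zero. The averages $\bar g_j$ cost at most $\sqrt{|Y|}\,\EE\max_j|\bar g_j|\le r$. Hence there is a constant $M$ such that, for large $\lambda$,
\[
\EE\min\{\Phi_a,M\}\ge(c_r-\delta)\sqrt b-r-1\ge(c_r-2\delta)\sqrt b .
\]
By Hoeffding's inequality, the average of the $\Phi_a$ is at least $c\sqrt b$ with probability $1-e^{-\Omega(s)}$. There are only $r^{r\lambda}=e^{o(s)}$ labelings, since $t=o(d^2)$. So \eqref{eq-lower} applies, and we let $\delta\to0$.
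\end{proof}

\section{Remarks}\label{sec-remarks}

Our results do not give the asymptotics of $N(t,d,r)$ for all values of the parameters. When $t$ is of order $d\ln r$, covers that are far from tight can no longer be discarded as in Proposition \ref{prop-reduce}. The simplex example from the introduction, with a Poisson tail in place of the Gaussian one, suggests the following.

\begin{conjecture}
Suppose that $r\to\infty$, $t\ge d$ and $rt\le d^2$. Then $N(t,d,r)=rt+(1+o(1))rz$, where $z>0$ solves $z-t\ln(1+z/t)=d\ln r$.
\end{conjecture}

Theorem \ref{thm-main} proves this when $t/(d\ln r)\to\infty$.

Our lower bounds need some upper limit on $t$, since $N(t,d,r)-rt=o(\sqrt t)$ for fixed $d$ and $r$ \cite{LS26}. The condition $rt\le d^2$ arises because Lemma \ref{lem-switch} offers only $O(d)$ alternatives.

\begin{problem}
Do random partitions stop being asymptotically optimal once $rt\ge d^{2+\eps}$?
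\end{problem}

Finally, we do not know the value of $c_r$ for any single $r$, and our proof gives only a very slow rate for the convergence $c_r/\sqrt{2\ln r}\to1$.

\begin{problem}
Determine $c_2$, the constant for Radon partitions with tolerance.
\end{problem}

\end{document}
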